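# Stable homotopy groups of tori as functors: a short proof of Mikhailov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov described $\pi_3^SK(A,1)$ and $\pi_4^SK(A,1)$ as functors of a free abelian group $A$, and showed that each is the unique non-split extension of an exterior power by an explicit functor. We give a short, self-contained proof based on the classical relation $a^2=\eta a$ in the stable Pontryagin ring of a torus. The proof works in every degree.

## 1. Statement and background

Throughout, $A$ is a finitely generated free abelian group. All functors go from such groups to abelian groups, and $\operatorname{Ext}^1$ is taken in the category of all such functors. Let $\pi_j$ be the $j$-th stable homotopy group of spheres, and let $\eta\in\pi_1$ be the Hopf class. Put
$$F_n(A)=\pi_n^SK(A,1),\qquad K_n(A)=\ker\bigl(h\colon F_n(A)\to H_n(A)=\Lambda^nA\bigr),$$
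where $h$ is the Hurewicz map.

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$. Let $p_i$ be the endomorphism that kills $e_i$ and fixes the other basis vectors. For $k\ge1$, the $k$-th *cross-effect* of a functor $F$ is
$$\operatorname{cr}_kF=\bigcap_{i=1}^k\ker F(p_i)\subset F(\mathbb Z^k).$$
It is the image of the natural idempotent $\varepsilon_k=\prod_i(1-F(p_i))$, so it is exact in $F$. For $1\le m\le k$ there are maps
$$H_m=\varepsilon_{k+1}F(\Delta_m)\colon \operatorname{cr}_kF\to\operatorname{cr}_{k+1}F,\qquad P_m=\varepsilon_kF(\nabla_m)\colon \operatorname{cr}_{k+1}F\to\operatorname{cr}_kF,$$
where $\Delta_m$ repeats the $m$-th coordinate and $\nabla_m$ adds coordinates $m$ and $m+1$. These groups and maps form the *polynomial $\mathbb Z$-module* of $F$ [BDFP].

The following statement consists of Theorems 4.1 and 5.1 of [M], together with the extension statements that accompany them.

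**Theorem 1 (Mikhailov).**

(a) *The polynomial $\mathbb Z$-modules of $F_3$ and $F_4$ are, respectively,*
$$\mathbb Z/2\rightleftarrows\mathbb Z/2\rightleftarrows\mathbb Z
\qquad\text{and}\qquad
\mathbb Z/24\rightleftarrows\mathbb Z/2\rightleftarrows\mathbb Z/2\rightleftarrows\mathbb Z .$$
*Every $H_m$ is zero. Every $P_m$ sends $1$ to $1$, except that $\mathbb Z/2\to\mathbb Z/24$ sends $1$ to $12$.*

(b) *Naturally in $A$, we have $K_3(A)\cong S^2(A)\otimes\mathbb Z/2$, and $K_4(A)$ is the pushout of*
$$F_3(A)/2\xleftarrow{\ \eta^2\ }A/2\xrightarrow{\ 12\ }A/24 .$$

(c) *For $n=3,4$, the sequence*
$$0\to K_n\to F_n\xrightarrow{\ h\ }\Lambda^n\to0\tag{1}$$
*is exact and represents the nonzero element of $\operatorname{Ext}^1(\Lambda^n,K_n)\cong\mathbb Z/2$.*

In [M] the pushout in (b) is written as the sum of its 3-primary and 2-primary parts.

### Previous work

Brown and Loday [BL] identified $F_2$ with the antisymmetric square. The only proof of Theorem 1 that I know in the literature is Mikhailov's. He obtains (1) from Whitehead's exact sequence and the description of its $\Gamma$-groups in [BG]. He then shows that a splitting would lead to a contradiction for the torsion groups $A\otimes\mathbb Z/2$. That step uses:

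- a spectral sequence built from Carlsson's construction;
- the first derived functor of the antisymmetric square;
- Liulevicius's computation $\pi_3^S\mathbb{RP}^\infty=\mathbb Z/8$;
- Breen's description of the homology of abelian groups, and a separate non-splitting theorem for $H_3$;
- the classification of polynomial functors by their modules.

The topological ingredients of our proof are known from other contexts. The stable splitting of a torus and the Hopf construction are classical. The relation $a^2=\eta a$ underlies Hesselholt's formula $d^2=\eta d$ for Connes' operator [H]. Carlsson, Douglas and Dundas [CDD, §3] give the matrix, with respect to the stable splitting, of the stable map induced by any homomorphism of $p$-adic tori. Proposition 3 below is an integral, multiplicative form of their formula. I claim no novelty for it, but prove it in full.

### What is new

The contribution is a direct proof of Theorem 1 that uses neither Whitehead's sequence nor any of the five items above. It computes the functors instead of arguing by contradiction, and it never leaves the category of free abelian groups. It treats both degrees at once, as cases of the following statement.

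**Theorem 2.** *Let $n\ge2$.*

(i) *We have $\operatorname{cr}_kF_n\cong\pi_{n-k}$ for all $k\ge1$. Every $H_m$ is zero and every $P_m$ is multiplication by $\eta$.*

(ii) *The sequence (1) is exact and represents the nonzero element of $\operatorname{Ext}^1(\Lambda^n,K_n)\cong\mathbb Z/2$.*

Part (i) could also be extracted from the matrices in [CDD]. I know no reference for part (ii) when $n\ge5$, or for the sharp rank bound in Proposition 6.

From homotopy theory we use only the formal properties of smash products [A, Part III] and the first stable stems [T, Ch. XIV]:
$$\pi_0=\mathbb Z,\quad \pi_1=\mathbb Z/2\,\{\eta\},\quad \pi_2=\mathbb Z/2\,\{\eta^2\},\quad \pi_3=\mathbb Z/24\,\{\nu\},\quad \eta^3=12\nu.\tag{2}$$
These values are also built into the description of the $\Gamma$-groups quoted in [M]. Theorem 2 needs only $\pi_0$ and $\pi_1$.

## 2. The Pontryagin ring

Take the torus $T_A=(A\otimes\mathbb R)/A$ as a functorial model of $K(A,1)$. It is a commutative topological group, so
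$$R(A)=\pi_*^S\bigl((T_A)_+\bigr)$$
is a graded-commutative $\pi_*$-algebra, naturally in $A$. The group $F_n(A)$ is the degree $n$ part of the kernel of the augmentation $R(A)\to R(0)=\pi_*$.

Stabilization is a natural homomorphism $A=\pi_1(T_A)\to F_1(A)$. We use it to regard elements of $A$ as elements of degree one in $R(A)$. A homomorphism $f\colon A\to B$ then acts by
$$\alpha\,a_1\cdots a_k\longmapsto\alpha\,f(a_1)\cdots f(a_k)\qquad(\alpha\in\pi_*,\ a_i\in A).\tag{3}$$

**Proposition 3.**

(i) *$R(\mathbb Z^r)$ is a free $\pi_*$-module on the products $e_I=e_{i_1}\cdots e_{i_k}$, where $I=\{i_1<\dots<i_k\}\subset\{1,\dots,r\}$. In particular,*
$$F_n(\mathbb Z^r)=\bigoplus_{I\ne\emptyset}\pi_{n-|I|}\,e_I.\tag{4}$$

(ii) *For every $a\in A$ we have $a^2=\eta a$ in $R(A)$.*

*Proof.* Write $e$ for the generator of $\mathbb Z$.

(i) The cofibration $S^0\to S^1_+\to S^1$ splits stably, since its first map has a retraction. Hence $(1,e)\colon S^0\vee S^1\to S^1_+$ is a stable equivalence. Smashing $r$ copies gives a stable equivalence
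$$\bigvee_I S^{|I|}\longrightarrow\bigl((S^1)^r\bigr)_+ .$$
Its components are the products $e_I$, because multiplying the $r$ coordinate circles together is the identity map of the torus. The augmentation kills every $e_I$ with $I\neq\emptyset$, which gives (4).

(ii) By naturality it suffices to treat $a=e$. Let $\Sigma$ denote unreduced suspension, with parameter $t\in[0,\pi/2]$. View $S^3$ as the unit sphere in $\mathbb C^2$ and define
$$q\colon S^3\to\Sigma(S^1\times S^1),\qquad (z,w)=(u\sin t,\ v\cos t)\longmapsto[(u,v),t],$$
where $|u|=|v|=1$. By (4), the stable class of $q$ in $F_2(\mathbb Z^2)$ has the form
$$c\,e_1e_2+\alpha e_1+\beta e_2\qquad(c\in\mathbb Z,\ \alpha,\beta\in\pi_1).$$

Compose $q$ with the suspension of either projection $S^1\times S^1\to S^1$. The result depends only on $z$, or only on $w$. It therefore factors through a disc and is null-homotopic. By (3), $\alpha=\beta=0$.

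Now compose $q$ with the suspension of the homomorphism $(u,v)\mapsto u/v$, which sends $e_1$ to $e$ and $e_2$ to $-e$. Identify $\Sigma S^1$ with $\mathbb C\cup\{\infty\}$ by $[u,t]\mapsto u\tan t$. The composite is then $(z,w)\mapsto z/w$, the Hopf map. Hence $-c\,e^2=\eta e\ne0$. Since $e^2$ lies in $F_2(\mathbb Z)=\{0,\eta e\}$, it equals $\eta e$. ∎

## 3. Reading off the functors

**Proof of Theorems 2(i) and 1(a).** By (3), $p_i$ kills $e_I$ if $i\in I$ and fixes it otherwise. Thus $\varepsilon_k$ is the projection of $F_n(\mathbb Z^k)$ onto the summand $I=\{1,\dots,k\}$ of (4), and
$$\operatorname{cr}_kF_n=\pi_{n-k}\,e_1\cdots e_k.$$

The map $\Delta_m$ sends $\alpha\,e_1\cdots e_k$ to
$$\alpha\,e_1\cdots e_{m-1}(e_m+e_{m+1})e_{m+2}\cdots e_{k+1}.$$
Each of these two monomials omits a basis vector, so $H_m=0$.

The map $\nabla_m$ sends $\alpha\,e_1\cdots e_{k+1}$ to
$$\alpha\,e_1\cdots e_m^2\cdots e_k=\eta\alpha\,e_1\cdots e_k.$$
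No sign appears, because $2\eta=0$. So $P_m$ is multiplication by $\eta$. This proves Theorem 2(i), and substituting (2) gives Theorem 1(a). ∎

**Proof of the exactness of (1) and of Theorem 1(b).** The Hurewicz map $R(A)\to H_*(T_A)=\Lambda^*A$ is a ring homomorphism. It is the identity on $A$ and kills $\pi_j$ for $j>0$. So $h$ is onto, and
$$K_n(\mathbb Z^r)=\bigoplus_{0<|I|<n}\pi_{n-|I|}\,e_I.\tag{5}$$

The expression $\eta ab$ is bilinear and symmetric in $a,b\in A$, and is killed by $2$. It therefore defines a natural map $S^2(A)\otimes\mathbb Z/2\to K_3(A)$. This map sends the monomial basis to the elements $\eta e_ie_j$ $(i<j)$ and $\eta^2e_i$. By (5), these form a $\mathbb Z/2$-basis of $K_3(A)$, so the map is an isomorphism.

For $K_4$, consider the natural map
$$F_3(A)/2\ \oplus\ A/24\longrightarrow K_4(A),\qquad(y,a)\longmapsto\eta y+\nu a.$$
It respects the decomposition by subsets $I$. On the summands with $|I|=3,2,1$ it is, respectively,
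$$\pi_0/2\xrightarrow{\ \eta\ }\pi_1,\qquad \pi_1\xrightarrow{\ \eta\ }\pi_2,\qquad \pi_2\oplus\mathbb Z/24\xrightarrow{(\eta,\nu)}\pi_3.$$
By (2), the first two maps are isomorphisms, and the third is onto with kernel generated by $(\eta^2,12)$. So $K_4(A)$ is the quotient of the source by the elements $(\eta^2a,12a)$. This is the stated pushout. ∎

## 4. The extension class

The next lemma shows that an extension of $\Lambda^n$ by a functor of lower degree is determined by a single element. That element measures the failure of a canonical multilinear map to be alternating.

**Lemma 4.** *Let $n\ge2$, and let $G$ be a functor with $\operatorname{cr}_nG=\operatorname{cr}_{n+1}G=0$. Then there is an injective homomorphism*
$$\delta\colon\operatorname{Ext}^1(\Lambda^n,G)\to\operatorname{cr}_{n-1}G.$$

*Proof.* Let $0\to G\to E\to\Lambda^n\to0$ be an extension. Since cross-effects are exact, $\operatorname{cr}_{n+1}E=0$, and
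$$\operatorname{cr}_nE\to\operatorname{cr}_n\Lambda^n=\mathbb Z\,e_1\wedge\dots\wedge e_n$$
is an isomorphism. Let $u\in\operatorname{cr}_nE$ be the unique lift of $e_1\wedge\dots\wedge e_n$. For $a_1,\dots,a_n\in A$ put
$$\langle a_1,\dots,a_n\rangle=E(f)(u)\in E(A),\qquad\text{where } f\colon\mathbb Z^n\to A,\ f(e_i)=a_i.$$
This bracket is natural in $A$ and lifts $a_1\wedge\dots\wedge a_n$. It vanishes when some $a_i$ is zero, since then $f=fp_i$. By naturality, the following two properties need only be checked on basis vectors.

*The bracket is antisymmetric.* For a permutation $\sigma$, the elements $\langle e_{\sigma(1)},\dots,e_{\sigma(n)}\rangle$ and $\operatorname{sgn}(\sigma)u$ lie in $\operatorname{cr}_nE$ and have the same image in $\Lambda^n\mathbb Z^n$. So they are equal.

*The bracket is multilinear.* The element
$$\langle e_1+e_{n+1},e_2,\dots,e_n\rangle-\langle e_1,e_2,\dots,e_n\rangle-\langle e_{n+1},e_2,\dots,e_n\rangle$$
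is killed by every $p_i$, so it lies in $\operatorname{cr}_{n+1}E=0$. Antisymmetry gives additivity in the other variables.

Now define
$$\delta(E)=\langle e_1,e_1,e_2,\dots,e_{n-1}\rangle\in E(\mathbb Z^{n-1}).$$
This element maps to zero in $\Lambda^n\mathbb Z^{n-1}$ and is killed by every $p_i$, so it lies in $\operatorname{cr}_{n-1}G$. By the uniqueness of $u$, it depends only on the class of the extension. In the Baer sum of $E$ and $E'$, the distinguished lift is the class of $(u,u')$, so $\delta$ is additive.

If $\delta(E)=0$, then $\langle a,a,a_3,\dots,a_n\rangle=0$ identically, by naturality. The bracket is then alternating, and defines a natural section $\Lambda^n\to E$. Thus $\delta$ is injective. ∎

**Proof of Theorems 2(ii) and 1(c).** By (5), $\operatorname{cr}_kK_n=0$ for $k\ge n$, and $\operatorname{cr}_{n-1}K_n\cong\pi_1=\mathbb Z/2$. So Lemma 4 embeds $\operatorname{Ext}^1(\Lambda^n,K_n)$ in $\mathbb Z/2$. For the extension (1) we have $u=e_1\cdots e_n$, and therefore
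$$\delta(F_n)=e_1^2e_2\cdots e_{n-1}=\eta\,e_1\cdots e_{n-1}\ne0.\qquad∎$$

This completes the proofs of Theorems 1 and 2.

## 5. Two complements

Neither result in this section is needed above. The first describes $F_3$ without cross-effects.

**Proposition 5.** *The map $a\otimes b\otimes c\mapsto abc$ identifies $\pi_3^SK(A,1)$ naturally with the quotient of $A^{\otimes3}$ by the relations*
$$a\otimes b\otimes c=-\,b\otimes a\otimes c=-\,a\otimes c\otimes b,\qquad a\otimes a\otimes b=a\otimes b\otimes b.$$

*Proof.* The relations hold in $R(A)$, the last because both sides equal $\eta ab$. The quotient is generated by
$$e_i\otimes e_j\otimes e_k\ \ (i<j<k),\qquad e_i\otimes e_i\otimes e_j\ \ (i<j),\qquad e_i\otimes e_i\otimes e_i,$$
and generators of the last two kinds are killed by $2$. Their images are $e_ie_je_k$, $\eta e_ie_j$ and $\eta^2e_i$. These generate the distinct cyclic summands of (4), of orders $\infty$, $2$ and $2$. So the map is an isomorphism. ∎

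The second strengthens the non-splitting of (1). Automorphisms of a single group already obstruct a splitting, and the least rank for which they do so is $n+1$.

**Proposition 6.** *Let $n\ge2$. If $r\le n$, the map $h\colon F_n(\mathbb Z^r)\to\Lambda^n\mathbb Z^r$ has a $GL_r(\mathbb Z)$-equivariant additive section. If $r>n$, it has no $SL_r(\mathbb Z)$-equivariant additive section.*

*Proof.* For $r<n$ the target is zero. For $r\ge n$, put $\omega=e_1\wedge\dots\wedge e_n$. Let $\tau$ be the transvection $e_2\mapsto e_1+e_2$, which fixes $\omega$.

Suppose $r=n$, and put $y=(e_1+\eta)\cdots(e_n+\eta)$. Since $e_1(e_1+\eta)=0$, we have $\tau y=y$. Transposing two basis vectors, or negating one, changes the sign of $y$; here we use $\eta=-\eta$. These operations and $\tau$ generate $GL_n(\mathbb Z)$, so $gy=\det(g)\,y$ for all $g$. Since $2\eta^n=0$, the assignment $\omega\mapsto y-\eta^n\in F_n(\mathbb Z^n)$ is an equivariant section.

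Suppose $r>n$, and let $s$ be an $SL_r(\mathbb Z)$-equivariant additive section. For $i\le n$, let $t_i$ be the transvection $e_r\mapsto e_r+e_i$. Let $\omega_i$ be $\omega$ with $e_i$ replaced by $e_r$. Then $\omega=(t_i-1)\omega_i$, so
$$s(\omega)=(t_i-1)s(\omega_i).$$
By (3), $t_i$ is the identity modulo the ideal of $R(\mathbb Z^r)$ generated by $e_i$, so $s(\omega)$ lies in that ideal. By Proposition 3, the ideal is the $\pi_*$-span of the $e_I$ with $i\in I$.

This holds for every $i\le n$. Since $s(\omega)$ has degree $n$ and lifts $\omega$, it follows that $s(\omega)=e_1\cdots e_n$. But then
$$(\tau-1)s(\omega)=\eta\,e_1e_3\cdots e_n\ne0,$$
which contradicts $\tau\omega=\omega$. ∎
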